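# The optimal reverse Hölder exponent for $B_\infty$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleman, Pott and Reguera proved that a $B_\infty$ weight of bounded hyperbolic oscillation satisfies a reverse Hölder inequality on Carleson boxes. If its Fujii–Wilson constant is $B$, the best known range of exponents is $r<4B/(4B-1)$. We prove that the exact range is $r<B/(B-1)$ for every $B$ above an absolute constant. For all $B>1$ we obtain $r<1+1/(2B-2)$. Both results follow from a maximal function estimate that needs no regularity of the weight.

## 1. Introduction

Arc length is normalized so that $|\mathbb T|=1$. The Carleson box over an arc $I$ and its top half are
$$Q_I=\{z: z/|z|\in I,\ 1-|I|<|z|<1\},\qquad T_I=\{z\in Q_I:|z|<1-|I|/2\}.$$
A weight is an integrable, almost everywhere positive function on $\mathbb D$. We write $\langle w\rangle_E$ for its mean over $E$, $\mathcal D(I)$ for the dyadic subarcs of $I$ (including $I$), and $r'=r/(r-1)$. Let $M$ be the maximal operator over Carleson boxes, and put
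$$[w]=\sup_I\frac1{w(Q_I)}\int_{Q_I}M(w1_{Q_I}).$$
A weight has *bounded hyperbolic oscillation* (BHO) if $\sup_{T_I}w\le C\inf_{T_I}w$ for all $I$.

The main theorem of Aleman, Pott and Reguera [APR] states that the following are equivalent for BHO weights. Each condition is understood uniformly over Carleson boxes $Q$.

- **(1)** $[w]<\infty$.
- **(2)** $\int_Q w\log(e+w/\langle w\rangle_Q)\le Cw(Q)$.
- **(3)** For each $\eta>0$ there is $\delta>0$ such that $w(\Omega)<\eta\, w(Q)$ whenever $\Omega\subset Q$ is a disjoint union of Carleson boxes with $|\Omega|<\delta|Q|$.
- **(3′)** The same holds for all measurable $\Omega\subset Q$.
- **(4)** $\langle w^r\rangle_Q^{1/r}\le C\langle w\rangle_Q$ for some $r>1$.
- **(5)** $w\in B_p$ for some $p>1$, that is, $\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}\le C$.
- **(6)** $\langle w\rangle_Q\le C\exp\langle\log w\rangle_Q$.

### Previous results

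Goksan [G] studied the sharpness of the BHO hypothesis. Mudarra and Perfekt [MP] replaced it by necessary and sufficient side conditions, which compare $w$ with its dyadic maximal and minimal functions over whole boxes.

There remains the quantitative question of which exponents in (4) follow from $[w]\le B$.

- Stockdale and Wagner [SW, Theorem 2.9] obtained $r'>CB$ for BHO weights. In the half-plane form recorded in [CNSW], their range is $r'>8B+1$.
- The best result I know of is that of Mudarra and Perfekt [MP, §3.3], which adapts an argument of [HPR]. It gives (1.1) below for the dyadic maximal function when $r'>4B$.

For Muckenhoupt weights on the line, Parissis and Rela [PR] proved that the optimal range is $r'>B$.

### New results

Let $B_0$ be the absolute constant fixed in Section 3. Call $r>1$ *admissible for* $B\ge1$ if
$$r'>2B-1,\qquad\text{or}\qquad B\ge B_0\ \text{ and }\ r'>B.$$

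**Theorem A.** Let $w$ be any weight with $[w]\le B$, and let $r$ be admissible for $B$. Then for every Carleson box $Q$,
$$\langle M(w1_Q)^r\rangle_Q^{1/r}\le C(B,r)\,\langle w\rangle_Q. \tag{1.1}$$
For each $B>1$, the BHO weight $w_B=(1-|z|^2)^{1/B-1}$ has $[w_B]=B$, and it fails both (1.1) and (4) when $r'=B$.

This puts the theorem of [APR] in sharp form.

**Theorem B.** In (i) and (ii), let $[w]\le B$ and let $r$ be admissible for $B$.

(i) If $\Omega\subset Q$ is a disjoint union of Carleson boxes, then
$$w(\Omega)\le C(B,r)\,(|\Omega|/|Q|)^{1/r'}w(Q).$$

(ii) Condition (4) holds with this $r$ if and only if
$$K=\sup_I\langle w^r\rangle_{T_I}^{1/r}\big/\langle w\rangle_{Q_I}<\infty.$$
In that case (4) holds with constant $C(B,r)K$, and so does (i) for all measurable $\Omega\subset Q$. In particular, **if $w$ is BHO and $B\ge B_0$, then (4) holds for every $r<B/(B-1)$, and this range is optimal.**

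(iii) If $w\in B_p$ is BHO, $[w^{1-p'}]\le B$ and $B\ge B_0$, then $w\in B_q$ for all $q>p-(p-1)/B$. This range is optimal.

For $B\ge B_0$, part (i) gives every power less than $1/B$, and no power greater than $1/B$ is possible.

We also obtain a version of the qualitative theorem whose hypothesis, unlike those of [MP], involves one top half at a time.

**Theorem C.** Conditions (1)–(6) and (3′) are equivalent for every weight that satisfies, for some $t>1$ and $s>0$,
$$\sup_I\ \langle w^t\rangle_{T_I}^{1/t}\langle w^{-s}\rangle_{T_I}^{1/s}<\infty. \tag{L}$$
Conversely, every weight satisfying all seven conditions satisfies (L).

Theorem A improves the range $r'>4B$ for every $B$. For $1<B<B_0$ it does not determine the optimal threshold for $r'$, but places it in $[B,2B-1]$. I have not tried to optimize $B_0$.

The level sets of $M$ are not disjoint unions of boxes, so the one-dimensional covering argument is unavailable. We use a differential identity in the height variable instead. Dependence of the weight on the horizontal variable causes a loss in this identity, but it also creates slack in the Fujii–Wilson condition. We show that for large $B$ the slack exceeds the loss.

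## 2. The half-plane model

Let $v\ge0$ be a function on the upper half-plane, integrable on bounded sets. For a compact interval $I$ put
$$Q_I=I\times(0,|I|],\qquad W(I)=\int_{Q_I}v,\qquad A(I)=\frac{W(I)}{|I|^2},$$
$$M_Iv(x,y)=\sup\{A(J):x\in J\subset I,\ |J|\ge y\},\qquad \Sigma(I)=\sum_{J\in\mathcal D(I)}|J|^2A(J)^r.$$
Define $M_{\mathbb R}v$ in the same way. Write $v\in\mathcal F_B(I_0)$ if
$$\int_{Q_I}M_Iv\le B\,W(I)\quad\text{for all compact intervals }I\subset I_0.$$
By sublinearity, $\mathcal F_B(\mathbb R)$ is closed under averaging horizontal translates. "Periodic" will mean $1$-periodic in $x$.

The first lemma is classical; the idea goes back to [Mu].

**Lemma 1.** Let $g\ge0$ be continuous and nondecreasing on $(0,1]$. Suppose that $\Phi(t):=\int_0^tg(s)\,ds/s\le\beta g(t)$ for all $t$. Then $g(t)\le e\,t^{1/\beta}g(1)$.

*Proof.* Since $\Phi\le\beta t\Phi'$, the function $t^{-1/\beta}\Phi(t)$ is nondecreasing. Hence $\Phi(t)\le\beta g(1)t^{1/\beta}$. If $e^\beta t\le1$, use $\beta g(t)\le\Phi(e^\beta t)$. Otherwise $et^{1/\beta}>1$ and the claim is trivial. ∎

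**Lemma 2.**

(a) If $v\in\mathcal F_B([0,1])$ and $J\subset[0,1]$, then $W(J)\le e|J|^{2/B}W([0,1])$.

(b) If $v\in\mathcal F_B(\mathbb R)$ is periodic and $t\le1$, then $\int_{[0,1]\times(0,t]}v\le e\,t^{1/B}W([0,1])$.

*Proof.* (a) Choose nested intervals $J_t\subset[0,1]$ with $|J_t|=t$ and $J_{|J|}=J$. Put $g(t)=W(J_t)$. The nested boxes $Q_{J_s}$ have area $s^2$, so
$$2\int_0^tg(s)\frac{ds}s=\int_0^tA(J_s)\,d(s^2)\le\int_{Q_{J_t}}M_{J_t}v\le Bg(t).$$
Apply Lemma 1 with $\beta=B/2$.

(b) The function $\bar v(y)=\int_0^1v(x,y)\,dx$ belongs to $\mathcal F_B(\mathbb R)$. Put $g(t)=\int_0^t\bar v$. On $Q_I$ we have $M_I\bar v(x,y)\ge g(y)/y$, so $\int_0^tg(y)\,dy/y\le Bg(t)$. Apply Lemma 1 with $\beta=B$. ∎

## 3. The periodic estimate

**Proposition 3.** Let $v\in\mathcal F_B(\mathbb R)$ be periodic, with $A(I)\le1$ whenever $|I|\ge1$. If $r$ is admissible for $B$, then $\Sigma([0,1])\le C(B,r)$.

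Suppose first that $r'>2B-1$. By Lemma 2, the dyadic intervals of length $t=2^{-k}$ contribute
$$t^{2-2r}\sum_JW(J)^r\le e^r\,t^{\,2-2r+2(r-1)/B+1/B}.$$
The exponent is positive exactly when $r'>2B-1$, so we may sum over $k$.

For the rest of the section, $B$ is large, $r'>B$ and $v\not\equiv0$. Write $r=1+\varepsilon$. Then
$$\varepsilon<r/B\le2/B.$$
The letters $c,C$ denote positive absolute constants. The symbol $o(1)$ denotes a quantity whose modulus is bounded by a function of $B$ alone that tends to $0$ as $B\to\infty$.

### Step 0. Preparations

Let $k_\ell=\ell^{-1}1_{[-\ell/2,\ell/2]}$. All convolutions are in $x$. From now on $M$ denotes the function $M_{\mathbb R}v$.

For $\delta<1$, the function $v*k_\delta$ satisfies the hypotheses of the proposition, and its box averages tend to those of $v$ as $\delta\to0$. By Fatou's lemma it suffices to treat $v*k_\delta$. Since $v*k_\delta\le\bar v/\delta$, Lemma 2(b) lets us assume that
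$$\sup_{x,\ 0<y\le1}y^{1-1/B}M(x,y)<\infty. \tag{3.1}$$
As $r(1-1/B)<1$, all integrals below are then finite. The size of the supremum will not enter the estimates.

The function $M$ is nonincreasing in $y$. Enlarging intervals gives
$$M(x',y')\ge\Big(\frac{y}{\max(y',\,y+|x-x'|)}\Big)^2M(x,y). \tag{3.2}$$
In particular $M$ is positive and continuous, and $M(x,y)\le y^{-2}$ for $y\le1$.

For $1\le\lambda\le2$ put
$$f(x,y)=\frac1y\int_0^yM(x,t)\,dt,\qquad F_\lambda(\cdot,y)=f(\cdot,y)*k_{\lambda y},\qquad P=F_1.$$
With $J=[x-y/2,x+y/2]$ we have $P(x,y)=\langle M\rangle_{Q_J}$. Put also $A(x,y)=A(J)$ and $E(x,y)=\langle M-M_Jv\rangle_{Q_J}\ge0$. The hypothesis $v\in\mathcal F_B(\mathbb R)$ says that
$$P\le BA+E. \tag{3.3}$$

Separating intervals shorter and longer than $J$ shows that $M\le M_{3J}v+\frac94M(x,y)$ on $Q_J$. Hence $P(x,y)\le9BA(3J)+\frac94M(x,y)\le12BM(x,y)$. We also have $f\ge M$ and $F_\lambda(x,y)\le2P(x,\lambda y)$. So (3.2) gives
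$$cM(x,y)\le F_\lambda(x',y)\le CB\,M(x,y)\qquad(|x'-x|\le y). \tag{3.4}$$
Because $\varepsilon\le2/B$, it follows that
$$F_\lambda(x',y)^\varepsilon=(1+o(1))\,M(x,y)^\varepsilon\qquad(|x'-x|\le y). \tag{3.5}$$

On $(\mathbb R/\mathbb Z)\times(0,1)$ define
$$d\nu=M^\varepsilon\,dx\,dy,\qquad\|G\|=\int|G|\,d\nu,\qquad\tau_hG(x,y)=G(x+hy,y).$$
All $x$-integrals are over one period. By (3.2), $\|\tau_hG\|\le C\|G\|$ for $|h|\le1$. We measure the slack by
$$D_h=BM-\tau_hP,\qquad S=\sup_{|h|\le1/2}\|D_h\|.$$
We write $G^-=\max(-G,0)$.

### Step 1. The slack is almost nonnegative

We claim that
$$\|D_h^-\|\le CS/B\qquad(|h|\le\tfrac12). \tag{3.6}$$

For $|h|\le\frac12$ put $G_h=M-\tau_hA\ge0$, and let $\gamma=\sup_{|h|\le1/2}\|G_h\|$. We first show that $\|E\|\le C\gamma$.

Let $J=[a,a+\ell]$, and let $z=(a+\sigma\ell,\eta\ell)$ lie in the left half of $Q_J$. Put $\theta=\max(\sigma,\eta)$. An interval that competes in the supremum $M(z)$ but is not contained in $J$ has length at least $\theta\ell$. Also $M_Jv(z)\ge A([a,a+\theta\ell])$. Therefore
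$$M(z)-M_Jv(z)\le M(a+\sigma\ell,\theta\ell)-A([a,a+\theta\ell])=G_h(a+\sigma\ell,\theta\ell),$$
where $h=\frac12-\sigma/\theta\in[-\frac12,\frac12]$ does not depend on $a$ or $\ell$.

By (3.2), $M(a+\ell/2,\ell)\le\frac94M(a+\sigma\ell,\theta\ell)$. Multiply the last display by $M(a+\ell/2,\ell)^\varepsilon$ and integrate over $a$ and $\ell\in(0,1)$. The result is at most $C\gamma/\theta$. The right half of $Q_J$ is symmetric, so
$$\|E\|\le C\gamma\int_0^{1/2}\!\!\int_0^1\frac{d\eta\,d\sigma}{\max(\sigma,\eta)}\le C\gamma.$$

By (3.3), $0\le BG_h\le D_h+\tau_hE$. Thus $B\gamma\le S+C\gamma$, and so $\gamma\le2S/B$ for large $B$. Since $D_h^-\le\tau_hE$, this proves (3.6).

### Step 2. The slack controls horizontal oscillation

For $|h|\le\frac12$ we have $\tau_hP-P=D_0-D_h$ and $B(\tau_hM-M)=\tau_hD_0-D_h$. Using $\tau_{2h}=\tau_h\tau_h$, we obtain
$$\|\tau_hP-P\|+B\,\|\tau_hM-M\|\le CS\qquad(|h|\le1). \tag{3.7}$$

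Next, the definition of $f$ gives
$$F_\lambda(\cdot,y)=\lambda P(\cdot,\lambda y)-\int_1^\lambda M(\cdot,ty)*k_{\lambda y}\,dt.$$
A shift by $hy$ is $\tau_{h/\lambda}$ at height $\lambda y$, and $\tau_{h/t}$ at height $ty$. On $\{y<\frac12\}$ we may therefore apply (3.7), after rescaling $y$ and comparing the densities $M^\varepsilon$ by (3.2). On $\{\frac12\le y<1\}$ we have $M\le4$ and $F_\lambda\le CB$. Hence
$$\|\tau_hF_\lambda-F_\lambda\|\le C(S+B)\qquad(|h|\le1,\ 1\le\lambda\le2). \tag{3.8}$$

Finally, let $|h|\le\frac12$. Translation invariance of $dx$, the mean value theorem, (3.2), (3.4) and (3.7) give
$$\Big|\int(D_0-D_h)\,d\nu\Big|=\Big|\iint P\,(\tau_{-h}M^\varepsilon-M^\varepsilon)\,dx\,dy\Big|\le C\varepsilon B\,\|\tau_{-h}M-M\|\le CS/B.$$
By (3.6), $\|D_h\|$ and $\int D_h\,d\nu$ differ by at most $CS/B$. Consequently
$$\int D_h\,d\nu=(1+o(1))\,S\qquad\text{for every }|h|\le\tfrac12. \tag{3.9}$$

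### Step 3. The key inequality

Let $P_\pm=\tau_{\pm1/2}P$. These are the means of $M$ over the boxes with bases $[x,x+y]$ and $[x-y,x]$. Put
$$m=\frac{P_++P_-}2=F_2,\qquad d=\frac{|P_+-P_-|}2,\qquad D=BM-m,\qquad R=D-d.$$
Then $D=\frac12(D_{1/2}+D_{-1/2})$ and $R=\min(D_{1/2},D_{-1/2})$. By (3.6) and (3.9),
$$\|D\|\le S,\quad\int D\,d\nu=(1+o(1))S,\quad\|R^-\|=o(1)S,\quad\|d\|+\|R\|=(1+o(1))S. \tag{3.10}$$
The last relation follows from $d+|R|=D+2R^-$. We claim that
$$\|d^2/m\|\le\big(\tfrac9{10}+o(1)\big)S. \tag{3.11}$$
The point is that the constant is strictly less than $1$.

For $z=(x,y)$ let $z_\pm=(x\pm y/2,\,y/2)$. The two boxes defining $P_+(z_-)$ and $P_-(z_-)$ lie in the box defining $P_-(z)$, and each has a quarter of its area. So both means are at most $4P_-(z)$. The same holds with $z_+$ and $P_+(z)$. Since $BM=R+\max(P_+,P_-)$, inequality (3.2) gives
$$\tfrac49BM(z)\le BM(z_\pm)\le|R(z_\pm)|+4P_\pm(z).$$

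Put $R^*(z)=|R(z_+)|+|R(z_-)|$, and choose the sign for which $P_\pm(z)=m-d$. Then at $z$,
$$m+d\le BM+R^-\le9(m-d)+\tfrac94R^*+R^-.$$
Hence $d\le4(m-d)+\frac98R^*+R^-$. Multiplying by $d/m\le1$ and rearranging, we get
$$\frac{d^2}m\le\frac45\,d+\frac9{40}\,R^*+R^-.$$

The maps $z\mapsto z_\pm$ have Jacobian $\frac12$, and $M(z)\le\frac94M(z_\pm)$. So $\|R^*\|\le4(9/4)^\varepsilon\|R\|$, and
$$\|d^2/m\|\le\tfrac45\|d\|+\tfrac9{10}(9/4)^\varepsilon\|R\|+\|R^-\|.$$
Together with (3.10), this proves (3.11).

### Step 4. The differential identity

Let $\mathbb E$ denote the average over $\lambda\in[1,2]$ with respect to $d\lambda/(\lambda\log2)$. Define
$$Y(y)=\mathbb E\int F_\lambda^r\,dx=\frac1{\log2}\int_y^{2y}\!\!\int\big(f(\cdot,y)*k_\ell\big)^r\,dx\,\frac{d\ell}\ell,\qquad\omega=\mathbb E\,(F_\lambda^\varepsilon*k_{\lambda y}).$$
Then $Y=\int\omega f\,dx$, and $\omega=(1+o(1))M^\varepsilon$ by (3.5).

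Differentiate the second expression for $Y$, using $y\,\partial_yf=M-f$. This gives
$$yY'=r\int\omega\,(M-f)\,dx-L,\qquad L=\frac1{\log2}\int(F_1^r-F_2^r)\,dx.$$
Put $X=\int\omega\,(f-m)\,dx$. Since $BM=D+m$, we have $B\int\omega M\,dx=\int\omega D\,dx+Y-X$. Thus
$$(yY)'=\Big(\frac rB-\varepsilon\Big)Y+\frac rB\Big(\int\omega D\,dx-X\Big)-L. \tag{3.12}$$
We estimate the integrals over $0<y<1$ of the last three terms.

*The gain.* By (3.10),
$$\iint\omega D\,dx\,dy=(1+o(1))S.$$

*The term $X$.* We have $m=f*k_{2y}$, and convolution with $k_{2y}$ equals $\frac12\int_{-1}^1\tau_h\,dh$. Symmetrizing in $h$ gives
$$X=\mathbb E\int F_\lambda^\varepsilon\,(F_\lambda-F_\lambda*k_{2y})\,dx=\frac14\,\mathbb E\int_{-1}^1\!\int(F_\lambda^\varepsilon-\tau_hF_\lambda^\varepsilon)(F_\lambda-\tau_hF_\lambda)\,dx\,dh.$$
By (3.5), the first factor in the last integral is $o(1)M^\varepsilon$. So (3.8) yields
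$$\int_0^1X\,dy=o(1)(S+B).$$

*The loss $L$.* For $1<r\le2$ the coefficients $\binom r{2j}$ are nonnegative. Hence, for $0\le t\le1$,
$$\frac{(1+t)^r+(1-t)^r}2-1=\sum_{j\ge1}\binom r{2j}t^{2j}\le(2^\varepsilon-1)\,t^2.$$
Take $t=d/m$, and note that $\int F_1^r\,dx=\int P_\pm^r\,dx$. Then
$$L=\frac1{\log2}\int\Big(\frac{P_+^r+P_-^r}2-m^r\Big)dx\le\varepsilon\,2^\varepsilon\int m^\varepsilon\,\frac{d^2}m\,dx.$$
By (3.5), (3.11) and $\varepsilon<r/B$,
$$\int_0^1L\,dy\le\frac rB\Big(\frac9{10}+o(1)\Big)S.$$

*Conclusion.* By (3.1), $yY(y)\to0$ as $y\to0$. Integrating (3.12) therefore gives
$$Y(1)\ge\Big(\frac rB-\varepsilon\Big)\int_0^1Y\,dy+\frac rB\Big(\frac1{10}-o(1)\Big)S-C.$$
Fix $B_0$ so large that, for $B\ge B_0$, the preceding steps apply and the coefficient of $S$ is nonnegative. By (3.4), $Y(1)\le CB^2$ and $Y\ge c\int M^r\,dx$. Since $r/B-\varepsilon>0$, we obtain $\int_{Q_{[0,1]}}M^r\le C(B,r)$.

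The top halves of the dyadic boxes $Q_J$ are essentially disjoint, and $M\ge A(J)$ on each. Hence $\Sigma([0,1])\le2\int_{Q_{[0,1]}}M^r$. This proves Proposition 3. ∎

## 4. Localization and proof of Theorem A

If $r$ is admissible for $B$, then $r'>B$, and $r$ is also admissible for some $B_1>B$.

**Proposition 4.** Let $I_0$ be a compact interval. If $v\in\mathcal F_B(I_0)$ and $r$ is admissible for $B$, then $\Sigma(I_0)\le C(B,r)\,|I_0|^2A(I_0)^r$.

*Proof.* Normalize so that $I_0=[0,1]$ and $W(I_0)=1$. Fix $B_1>B$ for which $r$ is admissible. Constants may now depend on $B$ and $r$. We cut off by a power of the distance to the boundary, a device familiar from proofs of Gehring's lemma [I].

Let $\tilde v$ be the periodic extension of $v1_{Q_{I_0}}$. Its mean over a box of side at least $1$ is at most $2$. If a box has side $t\le1$ and its base contains an integer, then the mean is at most $2e\,t^{2/B-2}$, by Lemma 2(a). So on $Q_{I_0}$,
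$$M_{\mathbb R}\tilde v(x,y)\le M_{I_0}v(x,y)+2e\max\big(y,\operatorname{dist}(x,\mathbb Z)\big)^{2/B-2}.$$
The right side has integral at most $C$ over $Q_{I_0}$, and $M_{\mathbb R}\tilde v\le2$ for $y\ge1$. Hence, for every $I$,
$$\int_{Q_I}M_{\mathbb R}\tilde v\le C\max(1,|I|^2). \tag{4.1}$$

Let $\phi(x)=\operatorname{dist}(x,\mathbb Z)^2$ and $u=\phi\tilde v+\kappa$. We claim that $u\in\mathcal F_{B_1}(\mathbb R)$ for a suitable constant $\kappa$. Define $\eta>0$ by $(1+\eta)^2B=B_1$.

- Suppose $|I|\le\eta\operatorname{dist}(I,\mathbb Z)$. Then $\sup_I\phi\le(1+\eta)^2\inf_I\phi$, so the hypothesis on $v$ gives $\int_{Q_I}M_Iu\le B_1\int_{Q_I}u$.
- Otherwise $\sup_I\phi\le C\min(1,|I|^2)$. By (4.1), $\int_{Q_I}M_Iu\le(C_1+\kappa)|I|^2$, with $C_1$ independent of $\kappa$. For $\kappa=C_1/(B_1-1)$, this equals $B_1\kappa|I|^2\le B_1\int_{Q_I}u$.

Now apply Proposition 3 to $u/(\kappa+2)$. Since $u\ge v/16$ over the middle half of $I_0$, the part of $\Sigma(I_0)$ coming from intervals in that middle half is bounded. By rescaling, for every $I\subset I_0$,
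$$\sum_{J\in\mathcal D(I),\ J\subset\frac12I}|J|^2A(J)^r\le C\,|I|^2A(I)^r, \tag{4.2}$$
where $\frac12I$ is the middle half of $I$.

Every $J\in\mathcal D(I_0)$ either is one of the end intervals $[0,2^{-k}]$, $[1-2^{-k},1]$ with $k\ge0$, or lies in the middle half of one of them. By (4.2) and Lemma 2(a),
$$\Sigma(I_0)\le C\sum_{k\ge0}4^{-k}\,4^{kr(1-1/B)}.$$
The series converges because $r'>B$. ∎

**Proof of Theorem A.** We return to the disc. For every arc $I$ and every $r\ge1$,
$$\int_{Q_I}M(w1_{Q_I})^r\le9\cdot8^r\sum_{J\in\mathcal D(I)}|Q_J|\,\langle w\rangle_{Q_J}^r. \tag{4.3}$$
Indeed, arcs longer than $I$ contribute at most $\langle w\rangle_{Q_I}$ to the maximal function. If $2^{-k-1}|I|<|H|\le2^{-k}|I|$, then $Q_H\cap Q_I$ is covered, up to a null set, by at most two boxes $Q_J$ of generation $k$ that meet $Q_H$. For one of them, $\langle w1_{Q_I}\rangle_{Q_H}\le8\langle w\rangle_{Q_J}$ and $Q_H\subset Q_{3J}$, where $3J=\mathbb T$ if $|J|\ge\frac13$. Since $|Q_{3J}|\le9|Q_J|$, inequality (4.3) follows.

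Write $z=(1-y)e^{2\pi ix}$ and $v(x,y)=(1-y)w(z)$. Area measure is $2\pi(1-y)\,dx\,dy$, so
$$w(Q_J)=2\pi W(J),\qquad A(J)=(1-|J|/2)\,\langle w\rangle_{Q_J}.$$
By (4.3), it suffices to prove that $\Sigma(I)\le C|I|^2A(I)^r$.

Choose $N\ge1$ so that $r$ is admissible for $B_1=B/(1-2^{-N})$. If $|J|\le2^{-N}$, then $[w]\le B$ implies $v\in\mathcal F_{B_1}(J)$. Apply Proposition 4 to the $2^N$ arcs of generation $N$ in $\mathcal D(I)$. Every arc $J$ of generation at most $N$ has $A(J)\le4^NA(I)$, so the required bound follows. This proves (1.1).

For $w_B$, direct integration gives $\langle w_B\rangle_{Q_J}=B\inf_{Q_J}w_B$. Hence $M(w_B1_Q)=Bw_B$ on $Q$, and $[w_B]=B$. The function $w_B^{B/(B-1)}=(1-|z|^2)^{-1}$ is not integrable on any box. ∎

## 5. Proofs of Theorems B and C

We use throughout that $|T_I|\ge|Q_I|/4$.

**Proof of Theorem B.**

(i) Since $\Omega$ is a disjoint union of boxes, $w(\Omega)\le\int_\Omega M(w1_Q)$. Apply Hölder's inequality and (1.1). If $\Omega$ is the union of the boxes of generation $k$ in a fixed box $Q$, then $|\Omega|\asymp2^{-k}$ and $w_B(\Omega)\asymp2^{-k/B}$. So no power greater than $1/B$ is possible.

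(ii) Condition (4) clearly implies $K<\infty$. Conversely,
$$\int_{Q_I}w^r=\sum_{J\in\mathcal D(I)}\int_{T_J}w^r\le K^r\sum_{J\in\mathcal D(I)}|T_J|\,\langle w\rangle_{Q_J}^r\le K^r\int_{Q_I}M(w1_{Q_I})^r.$$
Now (1.1) gives (4), and Hölder's inequality gives the bound for measurable sets. BHO weights have $K<\infty$ for every $r$. The weight $w_B$ shows optimality.

(iii) We may assume $q<p$. Put $\sigma=w^{1-p'}$ and $r=(p-1)/(q-1)$, so that $r<B/(B-1)$. By (ii),
$$\langle w^{1-q'}\rangle_Q^{q-1}=\langle\sigma^r\rangle_Q^{(p-1)/r}\le C\langle\sigma\rangle_Q^{p-1}.$$
Hence $w\in B_q$. For optimality take $w=w_B^{1-p}$. This weight is in $B_p$ and has $\sigma=w_B$. At $q=p-(p-1)/B$, the function $w^{1-q'}=(1-|z|^2)^{-1}$ is not integrable. ∎

**Proof of Theorem C.** For every weight, the implications (4)⇒(2)⇒(3′)⇒(3) and (5)⇒(6) are elementary. The implication (6)⇒(1) also holds for every weight; see [DMO, Theorems 4.1 and 6.1] or [MP, §§2–3].

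If (3) holds, there is $N$ such that the boxes of generation $N$ in any box carry at most half of its mass. Then $\sum_{J\in\mathcal D(I)}w(Q_J)\le2Nw(Q_I)$, and (4.3) with $r=1$ gives (1).

It remains to show that (1) and (L) imply (4) and (5). By Jensen's inequality, (L) gives
$$\langle w^r\rangle_{T_I}^{1/r}\le C\langle w\rangle_{T_I}\quad(1<r\le t),\qquad\langle w^{-a}\rangle_{T_I}^{1/a}\le C\langle w\rangle_{T_I}^{-1}\quad(0<a\le s).$$
The first estimate and Theorem B(ii) yield (4) for $r$ close to $1$.

The second estimate and Jensen's inequality give $\langle w\rangle_\Omega\asymp\langle w\rangle_{T_I}$ whenever $\Omega\subset T_I$ and $|\Omega|\asymp|T_I|$. Let $J$ be a dyadic child of $I$, and choose an arc $H$ with $J\subset H\subset I$ and $|H|=\frac34|I|$. Then $T_H$ overlaps both $T_I$ and $T_J$ in sets of comparable area. So there is a constant $\Gamma\ge1$ with
$$\Gamma^{-1}\le\langle w\rangle_{T_J}/\langle w\rangle_{T_I}\le\Gamma.$$

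By (4), for some fixed $N$ the top halves of the first $N$ generations carry at least half of $w(Q_I)$. Hence $\langle w\rangle_{Q_I}\le2\Gamma^N\langle w\rangle_{T_I}$. Choose $0<a\le s$ with $\Gamma^a<2$. Summing over generations,
$$\langle w^{-a}\rangle_{Q_I}\le C\sum_{k\ge0}2^{-k}\Gamma^{ka}\langle w\rangle_{T_I}^{-a}\le C\langle w\rangle_{Q_I}^{-a}.$$
Thus $w\in B_{1+1/a}$, which is (5).

Finally, (4) and (5) together imply (L), because $|T_I|\ge|Q_I|/4$. ∎
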